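# Optimal algorithm to calculate the density of states

Claude

*Autonomous unpublished manuscript*

A variant of the Wang-Landau method is presented in which the walker is restarted at one end of the energy range and the levels are opened one at a time. Let $N$ be the number of levels and $\tau$ the tunneling time of the walk with exact weights. The weights are proved to be learned in $O(N\tau)$ trial moves, up to logarithms and a factor measuring the entropy change over one move. The total entropy range does not enter. After this transient the largest relative error decays as $t^{-1/2}$ with an explicit coefficient. In the worst case, no black-box algorithm can improve that coefficient by more than a constant factor, or the transient by more than logarithmic factors. If the final measurement is made with a quantum walk, the error decays as $t^{-1}$, up to logarithms.

## I. INTRODUCTION

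The density of states (DOS) $g(E)$ determines the thermodynamics of a model at all temperatures. The multicanonical [1] and Wang-Landau (WL) [2] methods obtain it from a random walk whose weights are adjusted until all energies are visited about equally often.

Belardinelli and Pereyra [3] observed that the error of the WL method saturates. They showed numerically that a modification factor proportional to $1/t$ removes the saturation and gives an error proportional to $t^{-1/2}$. For deterministic schedules, convergence and a central limit theorem were later proved [4,5], and the asymptotic variance was optimized [6]. These are limit theorems, which do not say when the $t^{-1/2}$ law sets in.

Quantitative results are available in other settings. Convergence rates are known for mean-field idealizations of adaptive biasing [7]. Nearly optimal or optimal sample counts are known when independent canonical samples are supplied at every temperature [8]. Weights can also be learned by annealing, provided that every chain along the schedule mixes rapidly [9].

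For a flat-histogram walker the natural time scale is the tunneling time of the walk with exact weights, which limits the performance of such methods [10]. Three questions then arise: (i) Does a bound on this time guarantee that the weights can be learned, and at what cost? (ii) What is the best coefficient of the $t^{-1/2}$ law? (iii) Can the exponent be improved? This paper answers the first two with an algorithm and a matching lower bound. The lower bound excludes a better exponent for classical black-box methods, but a quantum walk attains $t^{-1}$.

Several ingredients have precedents. Adaptation at regeneration times is due to Gilks, Roberts, and Sahu [11]. The range is extended step by step in the multicanonical recursion, in successive umbrella sampling, and in the algorithm of Randall and Sinclair [12]. The new elements are the rule for opening a level and the bounds that follow from it. Nothing is assumed about mixing with wrong weights or in a restricted range of energy.

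Section II fixes the notation. Section III gives the algorithm, its analysis, and the lower bound. Section IV treats the quantum measurement, and Sec. V concludes.

## II. WANG-LANDAU ALGORITHM AND TUNNELING TIME

The configurations form a finite set, divided into nonempty energy levels or bins $\Omega_0,\dots,\Omega_N$, with $g_i=|\Omega_i|$. It must be possible to sample $\Omega_0$ uniformly. This level can be the ground state of a ferromagnet, or a bin that pools the high-energy configurations. The normalization $g_0$ is taken as known; otherwise all estimates are relative to it.

Trial moves are drawn from a symmetric stochastic matrix $K$, and $t$ counts them. Given estimates $\hat g_i$, put $w(x)=1/\hat g_i$ on $\Omega_i$. A move $x\to y$ is accepted with probability
$$a(x,y)=\min\{1,w(y)/w(x)\}.\tag{1}$$
The resulting transition matrix $P$ is reversible with respect to $w$, and its Dirichlet form is
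$$\mathcal E_w(f)=\tfrac12\sum_{x,y}K(x,y)\min\{w(x),w(y)\}\,[f(x)-f(y)]^2 .\tag{2}$$
This form increases with $w$. A star denotes the ideal weights $w_*=1/g_i$, and $\langle f\rangle_i$ is the uniform average on $\Omega_i$.

The WL method adds $F$ to $\ln\hat g_i$ at each visit. In the $1/t$ stage of Ref. [3], the mean of $\ln \hat g_i$ rises by only about $\ln(t_2/t_1)$ between times $t_1$ and $t_2$. An error whose removal requires a mean rise $\Delta$ therefore persists until $t_2\approx e^{\Delta}t_1$. This is why the transient needs separate control.

The *tunneling time* is defined here as any number $\tau$ such that
$$\sum_x w_*f^2\le\tau\,\mathcal E_*(f)\quad\text{whenever $f=0$ on $\Omega_0$ or $f=0$ on $\Omega_N$.}\tag{3}$$
The largest mean first-passage time of the ideal walk to either end is an admissible value, because the top eigenvalue of a Green matrix is at most its largest row sum. Taking $f$ to be the indicator of the complement of $\Omega_0$ shows that $\tau\ge N$.

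The statistical error is governed by a resistance $\rho\le\tau$, defined by
$$\langle f\rangle_i^2\le\rho\,\mathcal E_*(f)\quad\text{for all $i$, whenever $f=0$ on $\Omega_0$.}\tag{4}$$
The value $\rho=\tau$ is always admissible. For simple diffusion over the levels, $\rho\sim N$ and $\tau\sim N^2$.

Finally, let a move change the level index by at most $b$, and let
$$|\ln g_i-\ln g_j|\le\Lambda\quad\text{for }|i-j|\le b .\tag{5}$$
Any $K$ is covered by taking $b=N$, but for local moves $\Lambda$ involves only nearby levels.

If $b=1$, as happens when the bins are at least as wide as the largest energy jump, one may always take $\Lambda=\ln\tau$. Indeed, the indicator $f$ of the levels $\ge i$ has $\mathcal E_*(f)\le\min(g_{i-1},g_i)/\max(g_{i-1},g_i)$, while Eq. (3) gives $\mathcal E_*(f)\ge1/\tau$.

As in Ref. [3], the error of an output $\tilde g_i$ is $\eta_i=|1-\tilde g_i/g_i|$. Here its maximum over the levels is bounded.

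## III. RESTARTED ALGORITHM

At any time the levels $0,\dots,c$ are *open*. The others have $w=0$, so moves into them are rejected. The *window* consists of the open levels $j>c-b$.

An *excursion* starts at a uniform point of $\Omega_0$ and makes trial moves with fixed weights. It ends as soon as a move, accepted or not, leaves the walker in $\Omega_0$. After every other move a coin is tossed. With probability $\alpha/(1+\alpha)$ the excursion stops there and leaves a *mark* on the current level.

For a failure probability $\delta\in(0,1)$, set $\ell=1+\ln N$ and
$$D=\lceil3\Lambda+\log_2(516\,\tau\ell)\rceil,\quad R=\lceil3D\ln(ND)\rceil,\quad k=\lceil6\ln(8NR/\delta)\rceil,$$
$$n=\lceil128\,k\tau\ell/N\rceil,\quad J=Nn,\quad \alpha=k/(4J).$$
Since $\tau\ge N$, one has $512\,\tau\ell\le1/\alpha\le516\,\tau\ell$. The steps are the following.

(i) Set $c=0$ and $\hat g_0=g_0$.

(ii) Perform $R$ *epochs*, each made of $N$ *blocks* of $n$ excursions. Reset the histogram $H_i$ to zero at the start of each epoch.

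(iii) When level $i$ is marked, increase $H_i$ by one. If $H_i=k$, double $\hat g_i$ and reset $H_i$.

(iv) Call a block *quiet* if it produces fewer than $2k$ marks. After a quiet block, if $c<N$, open level $c+1$ with $\hat g_{c+1}=e^{-\Lambda}\max_j\hat g_j$, the maximum being over the window.

(v) After the last epoch, freeze the weights and perform $Q$ excursions without the coin.

(vi) Output $\tilde g_i=\hat g_i\bar V_i$, where $\bar V_i$ is the mean number of visits to level $i$ per excursion in step (v).

**Theorem 1.** *Let $0<\epsilon\le1$ and $Q=\lceil(4\rho/\epsilon^2+256\,\tau/\epsilon)\ln[4(N+1)/\delta]\rceil$. With probability at least $1-\delta$, the output satisfies $\max_i\eta_i\le\epsilon$ and the algorithm makes at most $t_0+257NQ$ trial moves, where*
$$t_0=65NRJ=O\!\left(N\tau\,(\Lambda+\ln2\tau)\,\ln^3(ND/\delta)\right).\tag{6}$$

Equivalently, a budget of $t\ge2t_0$ moves gives
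$$\max_i\eta_i=O\!\left(\sqrt{\frac{N\rho\ln(2N/\delta)}{t}}+\frac{N\tau\ln(2N/\delta)}{t}\right).\tag{7}$$
For $b=1$ the transient $t_0$ is $N\tau$ times logarithms, however large the entropy range is.

The proof uses the masses $m_i=g_i/\hat g_i$, which equal one for exact weights. Let $U$ be the union of the open levels other than $\Omega_0$. For $x\in U$, let $v(x)$ be the probability that a walker at $x$, about to toss the coin, reaches $\Omega_0$ without a mark. Put $v=1$ on $\Omega_0$, so that $Pv=(1+\alpha)v$ on $U$.

The expected number $\nu(x)$ of visits to $x\in U$ in one excursion is the unique solution of
$$\nu(x)=\sum_{y\in\Omega_0}w(y)P(y,x)+\frac1{1+\alpha}\sum_{y\in U}\nu(y)P(y,x).$$
By reversibility, $\nu=(1+\alpha)wv$. Hence an excursion marks level $i$ with probability
$$p_i=\alpha m_i\langle v\rangle_i\le\alpha m_i .\tag{8}$$

For $f$ vanishing on $\Omega_0$, write $Lf=w(f-Pf)$ on $U$, so that $\sum_U fLf=\mathcal E_w(f)$. The function $u=1-v$ satisfies $Lu=\alpha wv$. Thus $\mathcal E_w(v)=\alpha\sum_U wv(1-v)$, and the total probability of a mark is
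$$p=\sum_ip_i=\mathcal E_w(v)+\alpha\sum_Uwv^2 .\tag{9}$$

The first lemma shows that a block is unlikely to be quiet if the DOS is badly underestimated throughout the window.

**Lemma 1.** *If $m_i\ge1$ on all open levels and $m_j\ge1/\alpha$ throughout the window, then $p\ge N/(8\tau)$.*

*Proof.* Since $m_0=1$, the window does not contain level 0. Let $f=v$ on the levels $\le c-b$ and $f=0$ elsewhere. Then $1-f$ vanishes on $\Omega_0$ and $f$ vanishes on $\Omega_N$. Applying Eq. (3) to both, and using $f^2+(1-f)^2\ge\frac12$, gives $\mathcal E_*(f)\ge N/(4\tau)$.

A pair $x,y$ contributes to $\mathcal E_*(f)$ only if both points lie in levels $\le c-b$, or if $x$ does and $y$ lies in the window. In the second case use $v(x)^2\le2[v(x)-v(y)]^2+2v(y)^2$. We have $w_*\le w$ on the open levels, $w_*\le\alpha w$ in the window, and $\sum_xK(x,y)=1$. Therefore
$$\mathcal E_*(f)\le2\mathcal E_w(v)+2\alpha\sum_Uwv^2=2p.\qquad\square$$

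The second lemma shows that, once all levels are open, the remaining overweight levels attract marks in proportion to their number.

**Lemma 2.** *Let $c=N$ and $m_i\ge1$ for all $i$. If the set $\Gamma=\{i:m_i>128\}$ has $h$ elements, then $p_\Gamma=\sum_{i\in\Gamma}p_i\ge32\alpha h$.*

*Proof.* Assume $h\ge1$. By Eq. (3) and $w\ge w_*$, the operator $A=w_*^{-1}L$ is self-adjoint in $\ell^2(U,w_*)$ with spectrum in $[1/\tau,\infty)$. It generates a killed Markov chain, so $e^{-sA}$ has nonnegative entries and $e^{-sA}1\le1$.

Split $u=u_1+u_2$, where $Lu_1$ is the restriction of $\alpha wv$ to the levels in $\Gamma$. Both parts are nonnegative, so $u_1\le1$ and $\mathcal E_w(u_1)=\sum_U u_1Lu_1\le p_\Gamma$. Equation (3) and the Cauchy-Schwarz inequality give
$$\sum_{i\in\Gamma}\langle u_1\rangle_i\le\sqrt{h\tau p_\Gamma}.$$
Outside $\Gamma$ one has $w\le128w_*$, so $u_2\le128\alpha A^{-1}1$. Writing $A^{-1}=\int_0^\infty e^{-sA}ds$,
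$$\sum_{i\in\Gamma}\langle u_2\rangle_i\le128\alpha\int_0^\infty\min\{h,\sqrt{hN}e^{-s/\tau}\}\,ds\le128\alpha h\tau\ell\le\frac h4 .$$

Thus $\bar u=h^{-1}\sum_{i\in\Gamma}\langle u\rangle_i$ is at most $\sqrt{\tau p_\Gamma/h}+\frac14$. If $\bar u>\frac34$, then $p_\Gamma\ge h/(4\tau)\ge32\alpha h$. Otherwise Eq. (8) gives $p_\Gamma\ge128\alpha h(1-\bar u)\ge32\alpha h$. $\square$

*Proof of Theorem 1.* The weights are fixed during each excursion. Equation (8) and the lemmas therefore bound the probabilities of marks conditionally on the past, and the counts can be compared with binomial variables. A binomial variable of mean $\mu$ is at least $2\mu$ with probability at most $e^{-\mu/3}$, and at most $\mu/2$ with probability at most $e^{-\mu/8}$. Consider four kinds of bad event.

(a) In some epoch, a level receives $k$ marks at times when its mass is below 2. The comparison mean is $2\alpha J=k/2$.

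(b) Some block is quiet although the hypotheses of Lemma 1 hold throughout it. The comparison mean is $J/(8\tau)\ge16k$.

(c) Some epoch starts with $c=N$ and $|\Gamma|=h\ge1$, keeps $|\Gamma|\ge h/2$ and all $m_i\ge1$, and places fewer than $2kh$ marks on levels currently in $\Gamma$. The comparison mean is $16\alpha hJ=4kh$.

(d) The first $64NRJ$ coin tosses give at most $2kNR$ marks. The mean is at least $8kNR$.

Their total probability is at most $4NRe^{-k/6}\le\delta/2$. Suppose that none occurs.

*The masses stay between $1$ and $2^D$.* This follows by induction in time. A doubling requires $k$ marks at an unchanged mass within one epoch. By (a) it occurs only when $m_i\ge2$, so it preserves $m_i\ge1$. A newly opened level has mass at least one by Eq. (5).

Masses only decrease. Hence, by (b), some level $j$ of the window has $m_j<1/\alpha$ at the end of a quiet block. The new level then has $m_{c+1}\le e^{2\Lambda}m_j\le2^D$. In particular, each level is doubled at most $D$ times.

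*All levels open within $D+3$ epochs.* Each doubling uses $k$ marks, and at most $kN$ marks are discarded per epoch. The first $r$ epochs therefore contain at most $kN(D+r)$ marks. If a level is still closed after them, at least $(r-1)N$ blocks were not quiet. Hence $2(r-1)\le D+r$, that is, $r\le D+2$.

*At the end, $1\le m_i\le128$ for all $i$.* Let $\Phi=\sum_{i\in\Gamma}\lceil\log_2(m_i/128)\rceil$, so that $\Phi\le D|\Gamma|$. Each doubling of a level in $\Gamma$ lowers $\Phi$ by one. Consider an epoch that starts with $c=N$ and $|\Gamma|=h\ge1$. If $|\Gamma|$ falls below $h/2$, at least $h/2$ such doublings occur. Otherwise (c) gives at least $2kh$ marks on levels currently in $\Gamma$, and hence at least $h$ such doublings.

In both cases $\Phi$ is multiplied by at most $1-1/(2D)$. Since $D\ge10$, at least $2D\ln(ND)$ epochs remain after the first $D+3$. They bring the integer $\Phi\le ND$ to zero.

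*Cost of learning.* There are at most $kN(D+R)\le2kNR$ marks in all. By (d) there are fewer than $64NRJ$ tosses. At most $RJ$ moves are not followed by a toss, so steps (i)–(iv) take at most $t_0$ moves.

*Measurement.* Let $\varphi$ be the indicator of one level $i\ge1$, or of $U$. Let $V$ be the sum of $\varphi$ over the visits of one excursion in step (v). With $\alpha=0$ the visit formula gives $\nu=w$, so $\mathbb EV=\mu:=\sum w\varphi\ge1$.

Let $G=L^{-1}w$ be the Green operator of the walk killed on $\Omega_0$. It is positive and self-adjoint in $\ell^2(U,w)$. Since $w_*\le w\le128w_*$, Eqs. (3) and (4) give
$$\|G\|\le128\tau,\qquad(\varphi,G\varphi)_w=\sup_f\frac{(\sum w\varphi f)^2}{\mathcal E_w(f)}\le\rho\mu^2 ,$$
where $f$ vanishes on $\Omega_0$. Ordering the times in $V^r$ and using the Markov property (Kac's moment argument), for $r\ge2$,
$$\mathbb EV^r\le r!\,\big(\varphi,(\varphi G\varphi)^{r-1}\varphi\big)_w\le r!\,\rho\mu^2(128\tau)^{r-2}.$$
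Under this moment condition, Bernstein's inequality [13] for the mean of $Q$ independent copies reads
$$\Pr(|\bar V-\mu|\ge\epsilon\mu)\le2\exp\!\left(-\frac{Q\epsilon^2}{4\rho+256\tau\epsilon}\right)\le\frac{\delta}{2(N+1)} .$$

Take the union over the $N+1$ choices of $\varphi$. For a single level $\mu=m_i$, so $\eta_i\le\epsilon$. For $U$ one has $\mu\le128N$, so step (v) takes at most $Q(1+256N)$ moves. $\square$

The bound is now compared with every *black-box* algorithm. Such an algorithm may store any number of configurations, but it sees only their levels. In one step it requests a uniform point of $\Omega_0$ or a trial move from a stored configuration. It may use the answers in any way. This class contains the WL, $1/t$, multicanonical, and transition-matrix methods, with any number of walkers, as well as the algorithm above.

**Theorem 2.** *Let $\rho\ge72N$, $\tau=\max\{\rho,48N^2\}$, $\epsilon\le1/10$, and $\delta\le1/4$. Suppose that a black-box algorithm, using at most $t$ steps, achieves $\max_i\eta_i\le\epsilon$ with probability at least $1-\delta$ on every system that satisfies Eqs. (3)–(5) with $b=\Lambda=1$. Then*
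$$t\ge\frac{N\rho}{1728\,\epsilon^2}\ln\frac{N}{60\,\delta}.\tag{10}$$

The restrictions on $\rho$ and $\tau$ lose only constants. For $b=1$, taking $f$ equal to the level index gives $\rho\ge N$ and $\tau\ge N^2/3$.

*Proof.* Put $\beta=12/\rho\le1/6$. Choose an integer $M\ge1/\epsilon$ and $\sigma\in[5\epsilon,6\epsilon]$ with $\sigma M$ an integer. For $s\in\{0,1\}^N$, let $\Omega_0=A_0$ and $\Omega_i=A_i\cup B_i$, with disjoint sets of sizes $|A_i|=M$ and $|B_i|=(1+\sigma s_i)M$. Set $K(x,y)=1/(4M)$ between $A_i$ and $A_{i+1}$, and $K(x,y)=\beta/M$ between $A_i$ and $B_i$. Put the remaining probability on the diagonal.

Let $X_i\in A_i$ and $Y_i\in B_i$ be independent uniform points. Since $w_*\ge1/(3M)$,
$$\mathcal E_*(f)\ge\frac1{12}\sum_i\mathbb E[f(X_i)-f(X_{i+1})]^2+\frac\beta3\sum_i\mathbb E[f(X_i)-f(Y_i)]^2 .$$
If $f$ vanishes at either end, telescoping gives $\mathbb Ef(X_i)^2\le12N\mathcal E_*(f)$. Hence
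$$\langle f^2\rangle_i\le24N\mathcal E_*(f)+2\,\mathbb E[f(X_i)-f(Y_i)]^2 .$$
Equations (4) and (3) follow, with constants $24N+6/\beta\le\rho$ and $24N^2+6/\beta\le\tau$. Equation (5) holds because adjacent values of $g_i$ differ by a factor of at most $2.6$. An output with $\max_i\eta_i\le\epsilon$ determines $s$, since $(2+\sigma)(1-\epsilon)>2(1+\epsilon)$.

Draw $s$ uniformly, and even tell the algorithm which set $A_i$ or $B_i$ contains each configuration. Only moves from $A_j$ depend on $s_j$. They reach $B_j$ with probability $\beta(1+\sigma s_j)$. The relative entropy between the two laws of such a move, in either order, is at most their $\chi^2$ divergence, which is at most
$$\beta\sigma^2+\frac{\beta^2\sigma^2}{1/2-1.6\beta}\le2\beta\sigma^2 .$$

The likelihood of the record of the run factorizes over $j$, so the bits remain independent given that record. Let $Z_j$ be the log-likelihood ratio of the true value of $s_j$ against the other value, and let $n_j$ be the number of moves requested from $A_j$. The chain rule gives $\mathbb EZ_j\le2\beta\sigma^2\mathbb En_j$. Also $\mathbb Ee^{-Z_j}=1$, so the negative part of $Z_j$ has mean at most $1/e$. Thus $\mathbb E|Z_j|\le2\beta\sigma^2\mathbb En_j+1$.

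By Markov's inequality, with probability at least $1/2$ the average of the $|Z_j|$ is at most $z=4\beta\sigma^2t/N+2$. Given the record, any guess of $s_j$ is wrong with probability at least $e^{-|Z_j|}/2$. By independence and convexity,
$$\delta\ge\tfrac12\left[1-\exp(-Ne^{-z}/2)\right].$$
For $\delta\le1/4$ this implies $z\ge\ln[N/(8\delta)]$, which gives Eq. (10). $\square$

The coefficient of $t^{-1/2}$ in Eq. (7), including its logarithm, is therefore optimal up to a constant factor. For $\rho=\tau\ge72N^2$, Eq. (10) with fixed small $\epsilon$ and $\delta$ also shows that a transient of order $N\tau$ cannot be avoided.

## IV. $t^{-1}$ QUANTUM ALGORITHM

Theorem 2 does not apply if trial moves can be made in superposition. Call a *quantum step* one use, possibly controlled or inverted, of any of the following operations:

- the unitary $|x,0\rangle\mapsto\sum_y\sqrt{K(x,y)}\,|x,y\rangle$;
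- the evaluation of the level;
- the preparation of $|\omega\rangle=g_0^{-1/2}\sum_{x\in\Omega_0}|x\rangle$.

Quantum walks and amplitude estimation are known to accelerate the calculation of a partition function when all chains along a cooling schedule mix rapidly [14]. Here Theorem 1 makes such a schedule unnecessary. The quantum WL method of Ref. [15] has a different purpose, the sampling of quantum Hamiltonians.

**Theorem 3.** *After the classical steps (i)–(iv), $\tilde O(N\sqrt\tau/\epsilon)$ quantum steps suffice to obtain $\max_i\eta_i\le\epsilon$ with probability at least $1-\delta$. The tilde hides logarithms of $N$, $1/\epsilon$, and $1/\delta$.*

Two published results are used. A unitary *encodes* a matrix if that matrix is its block with all ancillas in the state zero.

- If a unitary encodes a Hermitian matrix $B$, and $q$ is a real polynomial of degree $d$ with $|q|\le1/2$ on $[-1,1]$, then $q(B)$ can be encoded with $O(d)$ uses of that unitary and its inverse [16].
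- If measuring the output of a unitary gives one of $O(N)$ outcomes, all their probabilities can be estimated to additive error $\zeta$, with confidence $1-\delta/2$, by $\tilde O(1/\zeta)$ uses of the unitary and its inverse [17].

*Proof.* With probability at least $1-\delta/2$, learning ends with $1\le m_i\le128$ for all $i$. Raise the weight on $\Omega_0$ to $N/g_0$, and let $\pi\propto w$ be the stationary distribution. Its level probabilities satisfy
$$\pi_0\ge\frac1{129},\qquad\pi_i\ge\frac1{129N},\qquad\frac{\pi_i}{\pi_0}=\frac{m_i}{N}\quad(i\ge1).$$

Following the usual quantum Metropolis walk [18], define
$$\mathcal V|x,0,0\rangle=\sum_y\sqrt{K(x,y)}\,|x,y\rangle\left(\sqrt{1-a(x,y)}\,|0\rangle+\sqrt{a(x,y)}\,|1\rangle\right).$$
Let $\mathcal S$ exchange $x$ and $y$ when the last qubit is 1. Then $\mathcal V^\dagger\mathcal S\mathcal V$ encodes the symmetric matrix $w^{1/2}Pw^{-1/2}$.

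Let $\Pi$ project onto the vectors that are constant on $\Omega_0$. The reflection $2\Pi-1$ is the product of the sign flips on $\Omega_0$ and on $|\omega\rangle$. Hence $B=\Pi w^{1/2}Pw^{-1/2}\Pi$ can be encoded with $O(1)$ quantum steps.

The vector $|\pi\rangle=\sum_x\sqrt{\pi(x)}\,|x\rangle$ is an eigenvector of $B$ with eigenvalue one. If $f$ equals a constant $f_0$ on $\Omega_0$ and $\sum wf=0$, then Eq. (3) gives
$$\sum wf^2\le\sum w(f-f_0)^2\le128\tau\,\mathcal E_w(f).$$
All other eigenvalues of $B$ thus lie in $[-1,1-\gamma]$, with $\gamma=1/(128\tau)$.

With $T_d$ the Chebyshev polynomial, take
$$q(\lambda)=T_d\!\left(\frac{2\lambda+\gamma}{2-\gamma}\right)\Big/\left[2\,T_d\!\left(\frac{2+\gamma}{2-\gamma}\right)\right].$$
Then $q(1)=1/2$ and $|q|\le1/2$ on $[-1,1]$. Moreover $|q|\le\zeta$ on $[-1,1-\gamma]$ for some $d=O(\sqrt\tau\ln(1/\zeta))$. Since $\langle\pi|\omega\rangle=\sqrt{\pi_0}$, the vector $q(B)|\omega\rangle$ is within $\zeta$ of $\frac12\sqrt{\pi_0}\,|\pi\rangle$.

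Apply the encoding of $q(B)$ to $|\omega\rangle$. The outcome "ancillas zero and level $i$" has a probability $r_i$ within $2\zeta$ of $\pi_0\pi_i/4$, and the latter is at least a constant times $1/N$. Choose $\zeta$ to be a small constant times $\epsilon/N$, and obtain estimates $\tilde r_i$ to within $\zeta$. Then $\tilde g_i=N\hat g_i\tilde r_i/\tilde r_0$ has relative error at most $\epsilon$. The cost is $\tilde O(d/\zeta)=\tilde O(N\sqrt\tau/\epsilon)$. $\square$

After the same transient $t_0$, the error thus decays as $N\sqrt\tau/t$, up to logarithms.

## V. CONCLUSIONS

The $t^{-1/2}$ law of Ref. [3] has been turned into a finite-time guarantee for all levels at once, with an optimal coefficient. The transient is controlled by the ideal tunneling time. The total entropy range drops out because a level is opened only after a quiet block, which ensures that its first estimate is already close on a logarithmic scale. With a quantum measurement stage, the exponent improves from $1/2$ to $1$.

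The algorithm needs upper bounds on $\tau$ and $\Lambda$, and it does not shorten a tunneling time that is itself exponential. Its optimality is a worst-case statement. In particular, a transient shorter than $N\tau$ may be possible when $\rho\ll\tau$. The quantum walk accelerates the measurement but not the learning. The constants were chosen to keep the proofs short, and no simulations are reported.
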